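\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf Single point extinction and shrinking rate of the support for log-concave solutions to a viscous Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $0<q<1$, rapidly decaying non-negative solutions to
$$
\partial_tu-\Delta u+|\nabla u|^q=0 \ \text{ in }\ (0,\infty)\times\real^N
$$
become compactly supported and vanish at a finite time $T_e$. It is shown that, in any dimension and without any symmetry, every log-concave initial condition leads to extinction at a single point. The support contains a ball of radius $c\sqrt{T_e-t}$ and lies in a ball of radius $C\sqrt{(T_e-t)|\log(T_e-t)|}$. In the plane the logarithm is absent, so that the support shrinks at exactly the parabolic rate in all directions. The proof rests on a pinching estimate for the Hessian of $\log u$.
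\end{abstract}

\section{Introduction}

This paper deals with the way in which non-negative solutions to the viscous Hamilton-Jacobi equation
\begin{equation}\label{eq1}
\partial_tu-\Delta u+|\nabla u|^q=0 \ \text{ in } (0,\infty)\times\real^N, \qquad u(0)=u_0,
\end{equation}
disappear when $0<q<1$. The initial condition satisfies
\begin{equation}\label{IC}
u_0\in L^1(\real^N)\cap W^{1,\infty}(\real^N),\qquad u_0\ge0,\qquad u_0\not\equiv0,
\end{equation}
and is \emph{log-concave}, that is,
\begin{equation}\label{LC}
u_0\Big(\frac{x+y}{2}\Big)^2\ge u_0(x)u_0(y),\qquad x,y\in\real^N.
\end{equation}
Anisotropic Gaussians are admissible, and so is the distance to the complement of any bounded open convex set. Problem \eqref{eq1} has a unique bounded classical solution $u$ and obeys the comparison principle \cite{GGK03}. Its finite time extinction was established in \cite{BLS02,BLSS02,Gi05}. Set
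$$
\cP(t):=\{x\in\real^N: u(t,x)>0\},\qquad T_e:=\sup\{t\ge0:\cP(t)\neq\emptyset\}.
$$
By \cite[Theorem~1.1]{ILS17}, if $u_0(x)\le C(1+|x|)^{-\vartheta}$ with $\vartheta>q/(1-q)$, then $T_e<\infty$ and, for each $\tau>0$, the sets $\cP(t)$, $t\ge\tau$, lie in a fixed ball. This applies here, because integrable log-concave functions decay exponentially.

Equation \eqref{eq1} is the case $p=2$ of $\partial_tu-\Delta_pu+|\nabla u|^q=0$. For $2N/(N+1)<p<2$, Iagar and Lauren\c{c}ot \cite{IL18} found the optimal tail for extinction and, when $p-1<q<p/2$, the optimal extinction rates in $L^1$ and $L^\infty$. Self-similar extinction is studied in \cite{IL17} for $q=p-1$ and in \cite{IL24} for $p-1<q<p/2$. In these ranges solutions stay positive up to $T_e$. In the range $q<p-1$, to which \eqref{eq1} belongs, the support shrinks, and \cite{IL18} points to its optimal rate of shrinking as a missing piece of information. The closest result in the literature is \cite[Theorem~1.4]{ILS17}. It concerns radially non-increasing data obeying two further conditions, a bound near the boundary of the support and a lower bound on the gradient. For $p=2$ it gives
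\begin{equation}\label{old}
B\big(0,c(T_e-t)^{1/(2-q)}\big)\subset\cP(t)\subset B\big(0,C(T_e-t)^{(1-q)/(4-2q)}\big).
\end{equation}
The first exponent is larger than $1/2$ and the second is smaller than $1/4$. We are not aware of any result on single point extinction for \eqref{eq1} without radial symmetry. Our main theorem provides one for all log-concave data and identifies the exponent.

\begin{theorem}[Single point extinction and shrinking rate]\label{th.main}
Let $N\ge1$ and $q\in(0,1)$, and assume \eqref{IC}-\eqref{LC}. Let $x_m(t)$ be a maximum point of $u(t)$. There are $x_e\in\real^N$ and $c,C>0$ such that the following holds for $t<T_e$ close to $T_e$.
\begin{itemize}
\item[(a)] The solution vanishes at the single point $x_e$, and
$$
B\big(x_m(t),c\sqrt{T_e-t}\big)\subset\cP(t)\subset B\big(x_e,C\sqrt{(T_e-t)|\log(T_e-t)|}\big).
$$
\item[(b)] If $N\le2$, then
$$
B\big(x_m(t),c\sqrt{T_e-t}\big)\subset\cP(t)\subset B\big(x_e,C\sqrt{T_e-t}\big).
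$$
\end{itemize}
\end{theorem}

Introduce the exponents
\begin{equation}\label{exp}
\omega:=\frac{2-q}{1-q},\qquad \alpha:=\frac{\omega}{2},\qquad \theta:=\frac{q}{2-q}=1-\frac1\alpha .
\end{equation}
Along the way we obtain $c(T_e-t)^\alpha\le\|u(t)\|_\infty\le C(T_e-t)^\alpha$. With Theorem~\ref{th.main} this gives
\begin{equation}\label{L1}
c(T_e-t)^{\alpha+N/2}\le\|u(t)\|_1\le C(T_e-t)^{\alpha+N/2}|\log(T_e-t)|^{N/2},
\end{equation}
without the logarithm if $N\le2$. These are the counterparts of the rates in \cite[Theorem~1.2]{IL18}.

Some assumption on the shape of $u_0$ is necessary. Let $c_*$ be defined by $(c_*\omega)^{1-q}=1-q$, so that $c_*(x_1)_+^\omega$ is a stationary solution. If $u_0$ is even, compactly supported and below $c_*(|x_1|-1)_+^\omega$, then $u$ keeps these properties and vanishes at two points at least.

Preserving log-concavity is easy. The difficulty is to keep the convex set $\cP(t)$ from collapsing onto a segment or a flat disc, or from becoming a thin needle. This is done by the following estimate, in which $z_-:=\max\{-z,0\}$.

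\begin{theorem}[Pinching estimate]\label{th.pinch}
Let $N\ge2$ and $q\in(0,1)$, and assume \eqref{IC}-\eqref{LC}. There are $c,C>0$ such that, for $t<T_e$ close to $T_e$ and $x\in\cP(t)$:
\begin{itemize}
\item[(a)] $\displaystyle -D^2\log u\ge c\,\frac{1+(\partial_t\log u)_-}{|\log u|}\,I$;
\item[(b)] if $N=2$ and $|\nabla u|^{2-q}\le u/2$ at $(t,x)$, then
$$
-D^2\log u\ge c\,\frac{(\partial_t\log u)_-}{\log\big(C(T_e-t)^\alpha/u\big)}\,I ,
$$
the logarithm being at least $1$.
\end{itemize}
\end{theorem}

Several ingredients are borrowed. Log-concavity comes from Korevaar's concavity maximum principle \cite{Ko83}, and its strictness from the constant rank method \cite{CF85}, used through an inequality for an eigenvalue as in \cite{SW16}. The smallest curvature is compared with the speed in Huisken's theorem \cite{Hu84}, the logarithmic correction is modelled on the Hamilton-Ivey estimate \cite{Ha95}, and excluding a contact point by rescaling and the strong maximum principle follows White \cite{Wh03}. The obstacle specific to \eqref{eq1} is that $|\xi|^q$ is neither convex nor concave and has a cusp at $\xi=0$. It produces a term of size $|\nabla u|^{q-2}$ and of either sign in the equation for the Hessian. We remove this term with a corrector depending on $\nabla u$. In the plane what is left of it has a good sign and is not integrable, and this eliminates the logarithm.

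Three questions are not settled here. We do not prove that the rescaled solution converges to a radial self-similar profile, we do not know whether the logarithm is needed when $N\ge3$, and we do not treat $p<2$.

We close with two related problems. For $\partial_tu-\Delta u+u^q=0$, single point extinction goes back to \cite{FH87}, and the width $\sqrt{(T_e-t)|\log(T_e-t)|}$ does occur, already in dimension one \cite{HV92}. Theorem~\ref{th.main}(b) thus shows that gradient absorption acts differently. For the free boundary problem of flame propagation, the extinction of non-radial solutions is studied in \cite{AC19} by an improvement of flatness.

\section{Optimal extinction rate}\label{sec.rate}

From now on $T:=T_e$, and $c$, $C$ are positive constants which may depend on $N$, $q$, and $u_0$. Put $G(\xi):=|\xi|^q$, write $G$ for $G(\nabla u)$, and set, where $u>0$,
$$
v:=u^{1/\omega},\qquad s:=\frac{|\nabla u|^{2-q}}{u}.
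$$
Then $G=(su)^\theta$, $|\nabla u|^2/u=sG$, and $u^{\theta-1}=v^{-2}$. A point where $u>0$ is called \emph{regular} if $\nabla u\ne0$ there, and \emph{critical} otherwise. Near regular points $u$ is smooth, and the linearized operator
$$
\cL w:=\partial_tw-\Delta w+q|\nabla u|^{q-2}\nabla u\cdot\nabla w
$$
satisfies $\cL\partial_tu=\cL\partial_iu=0$ and, for smooth $g$ and $m\in\real$,
\begin{equation}\label{ident}
\begin{split}
\cL\,g(\nabla u)&=-\mathrm{tr}\big[(D^2u)^2D^2g(\nabla u)\big],\\
\cL u^m&=mu^{m-1}G\,\big[(1-m)s-(1-q)\big].
\end{split}
\end{equation}
If $w$ is only continuous, $\cL w\ge f$ at a point means that $w$ is touched from above there by a smooth function satisfying this inequality at that point. The minimum principle applies to such functions.

\subsection{Log-concavity and scale invariant bounds}

\begin{lemma}\label{lem.lc}
For every $t>0$, $u(t)$ is log-concave.
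\end{lemma}

\begin{proof}
By comparison with the heat equation, $u\to0$ as $|x|\to\infty$, uniformly for $t\le T$. If the claim fails, then for some $\e>0$ the function
$$
\sqrt{u(t,x_1)u(t,x_2)}-u\Big(t,\frac{x_1+x_2}{2}\Big)-\e t
$$
has a positive maximum, attained with $t>0$. At that point put $u_i:=u(t,x_i)$, $g:=\sqrt{u_1u_2}$, and $z:=(x_1+x_2)/2$. The first order conditions give $\nabla u_1/u_1=\nabla u_2/u_2=\nabla u(z)/g=:\xi$. Translating $x_1$ and $x_2$ together gives $\Delta u(z)\ge\frac g2(\Delta u_1/u_1+\Delta u_2/u_2)$. Hence
$$
\e\le\frac g2\Big(\frac{\partial_tu_1}{u_1}+\frac{\partial_tu_2}{u_2}\Big)-\partial_tu(z)\le|\xi|^q\Big[g^q-\frac g2\big(u_1^{q-1}+u_2^{q-1}\big)\Big]\le0
$$
by the arithmetic-geometric mean inequality, a contradiction.
\end{proof}

In particular, critical points of $u(t)$ are maximum points. After a shift in time we may assume that all the sets $\cP(t)$ lie in a fixed ball. For a point $(t_0,x_0)$ with $\rho:=v(t_0,x_0)>0$, we call \emph{rescaling at $(t_0,x_0)$} the solution
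\begin{equation}\label{resc}
(t,x)\mapsto\rho^{-\omega}u(t_0+\rho^2t,x_0+\rho x).
\end{equation}
The next lemma does not use concavity. Its first estimate is the analogue for $p=2$ of \cite[Theorem~1.3(v)]{IL12}.

\begin{lemma}\label{lem.bounds}
Let $t_*>0$. There is $C=C(t_*)$ such that, for $t,t'\ge t_*$,
\begin{align}
&|\nabla v|\le C,\qquad v(t,x)\le C\big(v(t',x')+|x-x'|+|t-t'|^{1/2}\big),\label{lip}\\
&|\partial_tu|+|D^2u|\le Cu^\theta \quad\text{where } u>0.\label{C2}
\end{align}
\end{lemma}

\begin{proof}
Let $m:=1/(2-q)$, $\bar u:=u+\e$ with $\e\in(0,1)$, and $\Lambda(t):=\Lambda_0t^{-1/2}$. For small $t$ we have $|\nabla u|<\Lambda\bar u^m$. Suppose that equality occurs for a first time $t\le T$. Since $\cL|\nabla u|\le0$ by \eqref{ident}, we get $\cL(\Lambda\bar u^m)\le0$ at the contact point. But \eqref{ident}, applied to the solution $\bar u$, gives for $\Lambda_0$ large
$$
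\cL(\Lambda\bar u^m)\ge\Lambda'\bar u^m+c\Lambda^3\bar u^{m+mq-1}\ge(\Lambda'+c\Lambda^3)\bar u^m>0,
$$
because $mq<1$ and $\bar u$ is bounded. Letting $\e\to0$ we find $|\nabla u|\le\Lambda u^m$, which is the bound on $\nabla v$.

Let $\zeta_r$ be a standard mollifier supported in $B(x',r)$, and $y(t):=r^\omega+\int u(t)\zeta_r$. By the gradient bound, $y(t)$ is comparable with $(r+v(t,x'))^\omega$, and on $B(x',r)$ we have $u\le Cy$ and $G\le Cy^\theta\le Cr^{-2}y$. Testing \eqref{eq1} with $\zeta_r$ yields $|y'|\le Cr^{-2}y$. The choice $r=|t-t'|^{1/2}$ completes the proof of \eqref{lip}.

By \eqref{lip}, the rescalings \eqref{resc} and their gradients are locally bounded, uniformly in $(t_0,x_0)$. Interior estimates for the heat equation \cite{Li96} give a H\"older bound for the gradient, hence for $G$, and then a bound in $C^{1+\gamma/2,2+\gamma}_{\rm loc}$ for some $\gamma>0$. This implies \eqref{C2}.
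\end{proof}

The proof also shows that any sequence of rescalings has a subsequence converging in $C^{1,2}_{\rm loc}$ to a log-concave solution $u_\infty$ with $u_\infty(0,0)=1$. The convergence is smooth near the regular points of $u_\infty$.

\subsection{Non-degeneracy}

A point where $u>0$ is called \emph{flat} if $s\le1-q/2$, and \emph{steep} otherwise.

\begin{proposition}\label{prop.nd}
There are $t_1\in(0,T)$ and $c_1>0$ such that, for $t\in[t_1,T)$, we have $u\le1/2$ and
\begin{equation}\label{nd}
-\partial_tu\ge c_1u^\theta\quad\text{at all flat points.}
\end{equation}
\end{proposition}

\begin{proof}
Log-concavity gives $\Delta u\le|\nabla u|^2/u$, so that
\begin{equation}\label{nd0}
-\partial_tu\ge(1-s)(su)^\theta .
\end{equation}
It thus suffices to consider the set $\mathcal F:=\{u>0,\ s\le1/4\}$. On $\mathcal F$ we have $-\partial_tu\ge0$, and $-\partial_tu>u^\theta/16$ if $s\ge1/8$.

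The function $M(t):=\|u(t)\|_\infty$ is locally Lipschitz and decreases to $0$. Pick $t_0\in(0,T)$ with $M(t_0)\le1/2$ and $M'(t_0)<0$. Then $\partial_tu=M'(t_0)$ at all maximum points of $u(t_0)$. By continuity and \eqref{nd0}, there is $t_1\in(t_0,T)$ such that $\partial_tu<0$ on $\mathcal F\cap\{t_0\le t\le t_1\}$. If $t\le t_1$ and $0<u\le M(t_1)/2$, the concavity of $\log u$ and the boundedness of $\cP(t)$ give $|\nabla u|\ge cu$. Hence, for some $\lambda\in(0,1)$ and $c_2>0$,
\begin{equation}\label{nd1}
\tfrac12\theta(1-q)u^{\theta-1}G\ge cu^{\theta-1+q}\ge c_2u^{\lambda\theta}
\end{equation}
at such points. Let $\e\ge0$ solve $\e'=-c_2\e^\lambda$ with $\e(t_0)=\delta^\theta$, where $\delta\le M(t_1)/2$ is so small that $\e=0$ for $t\ge t_1$. Fix $\eta\le1/16$ such that $-\partial_tu\ge\eta u^\theta$ on the compact set $\mathcal F\cap\{u\ge\delta,\ t_0\le t\le t_1\}$. For $\e_0>0$ consider
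$$
E:=-\partial_tu-\eta\big(u^\theta-\e(t)-\e_0(1+t)\big)\quad\text{on } \mathcal F\cap\{t\ge t_0\}.
$$
At a point where $E<0$ we have $s<1/8$, $u^\theta>\e+\e_0$, and $u<\delta$ if $t\le t_1$. In particular $t>t_0$.

Suppose that there is such a point. Let $E_h$ be obtained from $E$ by replacing $-\partial_tu$ with $(u(t-h)-u(t))/h$. For small $h>0$, the minimum of $E_h$ over the compact set $\mathcal F\cap\{t\ge t_0,\ u^\theta\ge\e_0/2\}$ is attained at a point where $E<0$, hence at an interior point. There $\nabla u(t-h)=(1+h\eta\theta u^{\theta-1})\nabla u(t)$, so that $G(t-h)-G(t)\le qh\eta\theta u^{\theta-1}G$. Therefore
$$
0\ge(\partial_t-\Delta)E_h\ge\eta\Big\{\theta u^{\theta-1}G\big[1-q-(1-\theta)s\big]+\e'+\e_0\Big\}.
$$
Since $(1-\theta)s\le(1-q)/2$, the right-hand side is at least $\eta\e_0$ by \eqref{nd1}. This contradiction shows that $E\ge0$, and we let $\e_0\to0$.
\end{proof}

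\begin{corollary}\label{cor.rate}
For $t\in[t_1,T)$ we have $c(T-t)^\alpha\le\|u(t)\|_\infty\le C(T-t)^\alpha$ and $B(x_m(t),c\sqrt{T-t})\subset\cP(t)$.
\end{corollary}

\begin{proof}
The upper bound is \eqref{lip} with $t'=T$ and $x'=x$. By \eqref{nd}, $M'\le-c_1M^\theta$ almost everywhere, which gives the lower bound. The inclusion follows from $|\nabla v|\le C$.
\end{proof}

\section{Strict log-concavity}\label{sec.strict}

In this section and the next, $N\ge2$. For a log-concave solution $u$, let $a\ge0$ be the smallest eigenvalue of
$$
A:=-uD^2\log u=\frac{\nabla u\otimes\nabla u}{u}-D^2u,
$$
and let $\cR(t)$ be the set of regular points of $u(t)$. For a sequence of solutions $u_n$ we write $a_n$ and $\cL_n$.

\subsection{Regular points}

\begin{lemma}\label{lem.eig}
Let $u$ be a log-concave solution.
\begin{itemize}
\item[(a)] At a regular point, if $Ae=ae$ and $|e|=1$, then
\begin{equation}\label{eig}
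\cL a\ge a^2\Big[D^2G(\nabla u)(e,e)-\frac2u\Big]\ge-a^2\Big[|\nabla u|^{q-2}+\frac2u\Big].
\end{equation}
\item[(b)] If $a(t_0,x_0)=0$ and $x_0\in\cR(t_0)$, then, for $t\le t_0$ close to $t_0$, $a(t)$ vanishes on the connected component of $\cR(t)$ containing $x_0$.
\item[(c)] If $t>0$ and $\cP(t)$ is bounded, then $a(t)>0$ in $\cR(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $A(e,e)=(\partial_eu)^2/u-\partial_e^2u$ touches $a$ from above at the point. With $\lambda:=\partial_eu/u$, the relation $Ae=ae$ reads $\nabla\partial_eu=\lambda\nabla u-ae$. Thus
\begin{align*}
\cL\frac{(\partial_eu)^2}{u}&=(1-q)\lambda^2G-\frac{2a^2}{u},\\
-\cL\partial_e^2u&=D^2G(\nabla\partial_eu,\nabla\partial_eu)\\
&=-q(1-q)\lambda^2G+2q(1-q)a\lambda^2u|\nabla u|^{q-2}+a^2D^2G(e,e).
\end{align*}
We add these identities and note that
\begin{equation}\label{D2G}
D^2G(\xi)(e,e)=q|\xi|^{q-2}\Big[1-(2-q)\frac{(e\cdot\xi)^2}{|\xi|^2}\Big].
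\end{equation}
This proves (a). Hence $\cL a\ge-Ca$ locally in the regular set, and (b) is the strong minimum principle.

In case (c), $\cR(t)$ is a bounded open convex set minus a compact convex subset, so it is connected. If $a(t)$ vanished somewhere in it, then $\det D^2\log u(t)=0$ in $\cR(t)$. This contradicts Sard's theorem, since $\nabla\log u(t)$ maps $\cR(t)$ onto $\real^N\setminus\{0\}$.
\end{proof}

\subsection{Critical points}

Let $Q_r:=(-r^2,0]\times B(0,r)$. We first check that non-degenerate critical points are removable.

\begin{lemma}\label{lem.min}
Let $u$ be a solution with $u>0$ and $a>0$ in $\overline{Q_r}$. Let $E\in C(\overline{Q_r})$ be uniformly H\"older continuous in $x$. If $\cL E>0$ at all regular points of $Q_r$ and $E\ge0$ on the parabolic boundary, then $E\ge0$ in $Q_r$.
\end{lemma}

\begin{proof}
Otherwise $E$ has a negative minimum, which can be attained only at critical points. Let $(t_0,x_0)$ be the earliest of them. Since $u(t)$ has at most one critical point in the ball, the minimum is strict in a backward neighborhood of $(t_0,x_0)$.

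Put $z:=D^2u(t_0,x_0)^{-1}\nabla u$, and let $\gamma\in(0,1)$ be smaller than the H\"older exponent of $E$. Near $(t_0,x_0)$ the matrix $\nabla z$ is close to the identity. The function $|\cdot|^\gamma$ is homogeneous with positive Laplacian, as $N\ge2$. By \eqref{ident}, $\cL|z|^\gamma\le0$ at the regular points near $(t_0,x_0)$. For small $\e>0$, the function $E-\e|z|^\gamma$ has a backward local minimum near $(t_0,x_0)$. It is not located at a zero of $z$, because the cusp of $|z|^\gamma$ dominates the modulus of continuity of $E$. It is not located at a regular point either, because $\cL(E-\e|z|^\gamma)>0$ there. This is a contradiction.
\end{proof}

The next two lemmas concern the following situation.
\begin{itemize}
\item[(S)] The functions $u_n$ and $u_\infty$ are positive log-concave solutions in some $\overline{Q_{r_0}}$, with $u_n\to u_\infty$ in $C^{1,2}(\overline{Q_{r_0}})$ and $a_n>0$. At $(0,0)$ we have $\nabla u_\infty=0$, $\Delta u_\infty<0$, and $a_\infty=0$.
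\end{itemize}

\begin{lemma}[Corrector]\label{lem.corr}
Assume {\rm(S)}. There are $r,c>0$ and a function $g\ge0$, homogeneous of degree $q$ and smooth in $\real^N\setminus\{0\}$, such that for large $n$
$$
\tilde a_n:=a_n-a_n^2\big(1+g(\nabla u_n)\big)
$$
satisfies $\cL_n\tilde a_n\ge ca_n^2|\nabla u_n|^{q-2}$ at the regular points of $u_n$ in $Q_r$. Moreover, at any point of $\overline{Q_r}$ and for any real number $B$,
\begin{equation}\label{mono}
a_n\ge B\quad\Longrightarrow\quad\tilde a_n\ge B-2B_+^2 .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $W:=-D^2u_\infty(0,0)$ is non-negative and has rank $k\in\{1,\dots,N-1\}$. We claim that $g$ can be chosen so that
\begin{equation}\label{corr}
\mathrm{tr}\big[W^2D^2g(\xi)\big]+D^2G(\xi)(e,e)\ge c|\xi|^{q-2}
\end{equation}
for all $\xi\ne0$ and all unit vectors $e\in\ker W$. If $k=1$, write $W=\lambda\,e'\otimes e'$ with $|e'|=1$ and take $g=G/\lambda^2$. Since $e\perp e'$, \eqref{D2G} shows that the left-hand side of \eqref{corr} is at least $q^2|\xi|^{q-2}$. If $k\ge2$, let $\Pi$ be the orthogonal projection onto $\ker W$, put $z:=(W+\Pi)^{-1}\xi$, and take $g=\Lambda|z|^q$. The trace in \eqref{corr} is the Laplacian of $g$ in the $k$ components of $z$ lying in the range of $W$. It is at least $\Lambda q(k+q-2)|z|^{q-2}$, so \eqref{corr} holds for large $\Lambda$.

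For $r$ small and $n$ large, $a_n$ and $\nabla u_n$ are as small as we wish in $\overline{Q_r}$, the matrix $D^2u_n$ is close to $-W$, and the unit eigenvectors $e$ associated with $a_n$ are close to $\ker W$. We drop the index $n$ and put $\Gamma:=1+g(\nabla u)$. We may assume $\Gamma\le2$ and $a<1/4$. Then $a-a^2\Gamma$ is increasing in $a$, which gives \eqref{mono} and allows us to compute with $A(e,e)$ in place of $a$. We find
\begin{align*}
\cL\tilde a&=(1-2a\Gamma)\cL a-a^2\cL\Gamma+2\Gamma|\nabla a|^2+4a\nabla a\cdot\nabla\Gamma\\
&\ge a^2\Big\{(1-2a\Gamma)\Big[D^2G(e,e)-\frac2u\Big]+\mathrm{tr}\big[(D^2u)^2D^2g\big]-2|\nabla\Gamma|^2\Big\}.
\end{align*}
Both $2/u$ and $|\nabla\Gamma|^2\le C|\nabla u|^{2q-2}$ are negligible with respect to $|\nabla u|^{q-2}$. The conclusion follows from \eqref{corr} and homogeneity.
\end{proof}

\begin{lemma}\label{lem.hopf}
Assume {\rm(S)}. Let $\mu_n>0$ tend to $0$. Let $B_n$ be continuous, H\"older continuous in $x$, and smooth near the regular points of $u_n$. Suppose that $D_n:=(a_n-B_n)/\mu_n\ge0$.
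\begin{itemize}
\item[(a)] Assume that $(B_n)_+^2=o(\mu_n)$ and $\cL_nB_n\le o(\mu_n)$ uniformly, and that $\liminf D_n>0$ locally uniformly on the regular set of $u_\infty$. Then $\liminf D_n(0,0)>0$.
\item[(b)] Assume that $N=2$, that $u_\infty$ does not depend on $x_1$, and that $c\sqrt{\mu_n}\le B_n\le C\sqrt{\mu_n}$ and $\cL_nB_n\le C\mu_n$. Then $D_n\to\infty$ uniformly in some $Q_{r'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\tilde D_n:=(\tilde a_n-B_n)/\mu_n\le D_n$. We take $r$ as in Lemma~\ref{lem.corr}, and so small that $|\nabla u_n|\le1$ and $\Delta u_n\le-c$ in $Q_r$.

(a) Consider
$$
\zeta:=|\nabla u_n|^{1+q}+\lambda\big(r^2/2-|x|^2+t\big).
$$
By \eqref{ident}, $\cL_n|\nabla u_n|^{1+q}\le-q(1+q)|\nabla u_n|^{q-1}|D^2u_n|^2\le-c|\nabla u_n|^{q-1}$. The second term of $\zeta$ contributes at most $C\lambda|\nabla u_n|^{q-1}$. So we may fix $\lambda>0$ such that $\cL_n\zeta\le-c$.

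Next fix $\delta>0$ such that, for large $n$, $\zeta\le-\lambda r^2/4$ on the part of the parabolic boundary where $|\nabla u_\infty|\le\delta$. By \eqref{mono}, $\tilde D_n\ge-o(1)$ on that part, and $\tilde D_n\ge c>0$ on the rest of the parabolic boundary. Thus $\tilde D_n\ge\kappa\zeta$ on the parabolic boundary for some $\kappa>0$ and all large $n$. Since $\cL_n\tilde D_n\ge-o(1)$, Lemma~\ref{lem.min} applies to $\tilde D_n-\kappa\zeta$ and gives $D_n(0,0)\ge\kappa\lambda r^2/2$.

(b) Now $a_n^2\ge c\mu_n$, so that
$$
\tilde D_n\ge-C,\qquad\cL_n\tilde D_n\ge c|\nabla u_n|^{q-2}-C .
$$
Let $z:=\partial_2u_n$. Choose $\Lambda$, and then reduce $r$, so that $\Lambda|\nabla z|^2\ge2$ and $\Lambda|z|\le1/2$ in $\overline{Q_r}$ for large $n$. As $\partial_2^2u_\infty<0$, the function $|\partial_2u_\infty|/2+x_1^2-t$ vanishes in $\overline{Q_r}$ only at $(0,0)$. Let $4c_0>0$ be its minimum on the parabolic boundary. For $\delta\in(0,c_0/4)$ put
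$$
\zeta:=c_0-\sqrt{\delta^2+z^2}+\Lambda z^2-x_1^2+t .
$$
For large $n$ we have $\zeta\le-c_0$ on the parabolic boundary, and $\zeta\ge c_0/2$ in a cylinder $Q_{r'}$ independent of $\delta$. Since $\cL_nz=0$ and $\partial_1u_n\to0$ uniformly,
\begin{align*}
\cL_n\zeta&=\Big[\frac{\delta^2}{(\delta^2+z^2)^{3/2}}-2\Lambda\Big]|\nabla z|^2+3-2qx_1|\nabla u_n|^{q-2}\partial_1u_n\\
&\le\big(C\delta^{1-q}+o(1)\big)|\nabla u_n|^{q-2}-1 .
\end{align*}
Given a large number $m$, choose $\delta$ with $m\delta^{1-q}$ small. For large $n$, Lemma~\ref{lem.min} applies to $\tilde D_n-m\zeta$ and gives $D_n\ge mc_0/2$ in $Q_{r'}$.
\end{proof}

\begin{corollary}\label{cor.S}
Under {\rm(S)}, $a_\infty$ vanishes at a regular point of $u_\infty$ in every cylinder $Q_r$.
\end{corollary}

\begin{proof}
Otherwise we apply Lemma~\ref{lem.hopf}(a) with $B_n=0$ and $\mu_n=a_n(0,0)^{1/2}$, and contradict $D_n(0,0)=\mu_n\to0$.
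\end{proof}

\begin{proposition}\label{prop.strict}
The solution to \eqref{eq1} satisfies $a(t)>0$ in $\cP(t)$ for $t\in(t_1,T)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.eig}(c), only maximum points have to be considered. At these points $\Delta u<0$ by \eqref{nd}. Fix $t_0\in(t_1,T)$ and let $u_n$ be the solution starting from $u(t_1)e^{-|x|^2/n}$ at time $t_1$. It is log-concave and compactly supported, and $a_n(t_1)>0$. By comparison and Schauder estimates, $u_n\to u$ in $C^{1,2}([t_1,t_0]\times\real^N)$. Hence, for large $n$, $\Delta u_n<0$ at the maximum points of $u_n(t)$ for $t\in[t_1,t_0]$.

Suppose that $a_n$ vanishes at such a point, and take the first time at which this happens. Around that point the translates $u_n(\cdot-1/j,\cdot)$, $j\to\infty$, satisfy (S) with limit $u_n$. Corollary~\ref{cor.S} then contradicts Lemma~\ref{lem.eig}(c). So $a_n>0$ wherever $u_n>0$, up to time $t_0$. If $a$ vanished at a maximum point of $u(t_0)$, the sequence $(u_n)$ would satisfy (S) there, and we would reach the same contradiction.
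\end{proof}

\section{The pinching estimate}\label{sec.pinch}

\subsection{A family of barriers}

Fix $\tau>0$ with $t_1+4\tau<T$ and put $t_k:=t_1+(k-1)\tau$ for $2\le k\le5$. For $t\ge t_1$, \eqref{C2} shows that
$$
H:=u+(\partial_tu)_-\quad\text{satisfies}\quad u\le H\le C_1u^\theta .
$$
Let $\beta\in(0,q/4]$, so that $\beta<\theta/2$, and let $L\ge K\ge1$. Let $\Theta$ be a positive $C^1$ function of time with $H\le\Theta u^\beta$. Define
\begin{equation}\label{bar}
X:=\frac{H}{\Theta u^\beta}\in(0,1],\qquad\chi:=\frac{1}{L-K\log X},\qquad b:=\chi H .
\end{equation}
Thus $b=S\Psi(H/S)$ with $S:=\Theta u^\beta$ and $\Psi(X):=X\chi$. We have $\Psi'>0$, $X\Psi'-\Psi=KX\chi^2$, and $X\Psi''\ge K\chi^2$. The function $H$ is the maximum of $u$ and $u-\partial_tu$, and $\cL u=\cL(u-\partial_tu)\le0$. Since
$$
\cL b=\Psi'\cL H+(\Psi-X\Psi')\cL S-S\Psi''|\nabla X|^2,
$$
we obtain from \eqref{ident}, at every regular point,
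\begin{equation}\label{Lb}
\cL(-b)\ge K\chi^2H\Big\{|\nabla\log X|^2+\frac{\Theta'}{\Theta}+\beta\frac Gu\big[(1-\beta)s-(1-q)\big]\Big\}.
\end{equation}
Here $\nabla\log X$ is computed with $H=u-\partial_tu$ if $\partial_tu<0$ at the point, and with $H=u$ otherwise.

\begin{lemma}[No contact]\label{lem.key}
There are $\beta\in(0,q/4]$, $\kappa>0$, and $K_0\ge1$ such that the following holds whenever $L\ge K\ge K_0$. Let $t_0\in[t_3,T)$ and $x_0\in\cP(t_0)$, and denote by $\rho$, $\chi_0$, $H_0$ the values of $v$, $\chi$, $H$ at $(t_0,x_0)$. Let $\e\ge0$ be a $C^1$ function of time. Assume that, for $t\in[t_0-\tau\rho^2,t_0]$,
\begin{equation}\label{hyp}
a\ge b-\e\ \text{ in }\cP(t),\qquad|\Theta'|\le\frac{\kappa\Theta}{\rho^2},\qquad|\e'|\le\frac{\kappa K\chi_0^2H_0}{\rho^2}.
\end{equation}
Then $a>b-\e$ at $(t_0,x_0)$.
\end{lemma}

\begin{proof}
Suppose that $a=b-\e$ at $(t_0,x_0)$.

\medskip\noindent\textbf{Contact at a steep point.} Here $G/u\ge1/(2\rho^2)$, $(1-\beta)s-(1-q)\ge q/4$, and $|\nabla u|^{q-2}\le2/u$. Since $a\le b$ and $H/u\le C_1\rho^{-2}$, \eqref{eig} and \eqref{Lb} give
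$$
0\ge\cL(a-b+\e)\ge\frac{\chi_0^2H_0}{\rho^2}\Big[K\Big(\frac{q\beta}{8}-2\kappa\Big)-4C_1\Big].
$$
This is impossible if $\kappa\le q\beta/32$ and $K>64C_1/(q\beta)$.

\medskip\noindent\textbf{Contact at a flat point.} It remains to exclude this case when $\beta$, $\kappa$, and $1/K$ are all below some threshold. Indeed, we may then choose $\beta$ first, and $\kappa$ and $K_0$ afterwards. Assume thus that there are flat contact points with $\beta_n,\kappa_n\to0$ and $K_n\to\infty$. Let $u_n$ be the rescalings at these points, with scales $\rho_n\le1$. The quantities $a$, $b$, $H$, $\e$ get divided by $\rho_n^{\omega-2}$, while $X$ and $\chi$ are unchanged. Along a subsequence, $\rho_n\to\rho_\infty$ and $u_n\to u_\infty$ on $[-\tau,0]\times\real^N$, and
$$
H_n\to H_\infty:=\rho_\infty^2u_\infty+(\partial_tu_\infty)_-\le C_1u_\infty^\theta .
$$
By \eqref{nd}, the set $\mathcal O:=\{t>-\tau,\ u_\infty>0,\ \partial_tu_\infty<0\}$ contains $(0,0)$. Put
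$$
\mu_n:=K_n\chi_n(0,0)^2\le\chi_n(0,0)\le1/K_n,\qquad D_n:=\frac{a_n-b_n+\e_n}{\mu_n}.
$$
Then $D_n\ge0$ and $D_n(0,0)=0$. On a compact subset of $\mathcal O$, $\log X_n$ has bounded oscillation. As $1/\chi_n\ge K_n$, it follows that $\chi_n$ is comparable there with $\chi_n(0,0)$, and hence $b_n^2=o(\mu_n)$. By \eqref{Lb} and \eqref{hyp}, uniformly at the regular points of $u_n$ in such a compact set,
\begin{equation}\label{Lbn}
\cL_n(b_n-\e_n)\le-\mu_n\big[c|\nabla\log X_n|^2-o(1)\big].
\end{equation}
Where $D_n\le1$ we also have $a_n^2=o(\mu_n)$. Let $\mathcal O'$ be the set of regular points of $u_\infty$ in $\mathcal O$. On compact subsets of $\mathcal O'$, \eqref{eig} and \eqref{Lbn} give
\begin{equation}\label{LD}
\cL_nD_n\ge c|\nabla H_\infty|^2-o(1)\quad\text{wherever } D_n\le1 .
\end{equation}

We claim that $\liminf D_n>0$ locally uniformly in $\mathcal O'$. Let $(\bar t,\bar x)\in\mathcal O'$ and follow the ray issued from $\bar x$ in the direction $-\nabla u_\infty(\bar t,\bar x)$. By log-concavity, $u_\infty(\bar t)$ decreases to $0$ along this ray, with non-zero gradient as long as it is positive. As long as $H_\infty$ stays constant on the ray, $-\partial_tu_\infty=H_\infty-\rho_\infty^2u_\infty$ does not decrease, so that we remain in $\mathcal O'$. But $H_\infty\le C_1u_\infty^\theta$ cannot stay constant all the way. Hence $\bar x$ is joined by a segment in $\mathcal O'$ to a point where $\nabla H_\infty\ne0$.

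Take a thin smooth neighborhood $\Omega$ of this segment and a short time interval $J$, a neighborhood of $\bar t$ in $(-\tau,0]$, with $\overline{J\times\Omega}\subset\mathcal O'$. Let $w$ solve $\cL_\infty w=f$ in $J\times\Omega$ with zero data on the parabolic boundary. Here $f$ is smooth and compactly supported, $0\le f\le c|\nabla H_\infty|^2$, $f$ is not identically zero before time $\bar t$, and $f$ is so small that $w\le1/2$. The strong maximum principle gives $w(\bar t,\bar x)>0$. By \eqref{LD} and comparison, $D_n\ge w-o(1)$, which proves the claim.

Since $D_n(0,0)=0$, the origin is therefore a critical point of $u_\infty$. There $\Delta u_\infty=\partial_tu_\infty<0$, and $a_\infty=0$ because $a_n(0,0)\le b_n(0,0)\to0$. Also $a_n>0$ by Proposition~\ref{prop.strict}. Thus (S) holds. In view of \eqref{Lbn} and the claim, Lemma~\ref{lem.hopf}(a) applies with $B_n=b_n-\e_n$. It contradicts $D_n(0,0)=0$.
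\end{proof}

From now on $\beta$, $\kappa$, and $K_0$ are those of Lemma~\ref{lem.key}.

\subsection{Proof of Theorem~\ref{th.pinch}}

\begin{proof}[Proof of Theorem~\ref{th.pinch}(a)]
Take $\Theta\equiv C_1$ and $L=K$. For $\lambda,\e_0\in(0,1)$ put
$$
\e(t):=\frac1K\Big[\big(\lambda(t_4-t)_+\big)^{2\alpha}+\e_0\Big].
$$
We first show that, if $\lambda$ is small independently of $K$ and $\e_0$, then the bound on $\e'$ in \eqref{hyp} holds at any point $(t_0,x_0)$ where $a=b-\e$. At such a point $K\e(t_0)\le Kb\le H_0$, and $\rho^2=u^{1/\alpha}\le H_0^{1/\alpha}$. For $t\in[t_0-\tau\rho^2,t_0]$ we deduce that $\lambda(t_4-t)_+\le CH_0^{1/(2\alpha)}$, whence
$$
K|\e'(t)|\le C\lambda H_0^{1-1/(2\alpha)} .
$$
On the other hand $X\ge H/C_1$, so that
$$
\frac{K^2\chi_0^2H_0}{\rho^2}\ge\frac{H_0^{1-1/\alpha}}{\big(1+\log(C_1/H_0)\big)^2}\ge cH_0^{1-1/(2\alpha)} .
$$
This gives the required bound, and we fix $\lambda$ accordingly.

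By Proposition~\ref{prop.strict}, $a$ has a positive lower bound on the compact set $\{t_2\le t\le t_3,\ H\ge(\lambda\tau)^{2\alpha}\}$. We may therefore fix $K\ge K_0$, independent of $\e_0$, such that $a>b-\e$ for $t\in[t_2,t_3]$. The same strict inequality holds at all times $t\ge t_2$ where $u$ is small, since $b\le C_1u^\theta$ and $\e\ge\e_0/K$. If it failed somewhere, there would thus be a first contact point, at a time $t_0>t_3$. This is excluded by Lemma~\ref{lem.key}. Letting $\e_0\to0$ we obtain
\begin{equation}\label{pinch1}
a\ge\frac{H}{K\big(1+\log(C_1u^\beta/H)\big)}\quad\text{for } t\in[t_4,T).
\end{equation}
As $H\ge u$ and $u\le1/2$, the denominator is at most $C|\log u|$, and (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.pinch}(b)]
Let $N=2$. We keep the same $K$ and take
$$
\Theta(t):=C_2(T-t)^{\alpha(\theta-\beta)},
$$
with $C_2$ so large that $H\le\Theta u^\beta$, see Corollary~\ref{cor.rate}. We claim that $a\ge b$ for $t\ge t_4$ if $L$ is large enough. At flat points $X\ge c\,(u/(T-t)^\alpha)^{\theta-\beta}$ by \eqref{nd}, so the claim implies (b).

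For large $L$, the inequality $a\ge b$ holds on $[t_4,t_5]$ by \eqref{pinch1}. Suppose that it fails later for a sequence $L_n\to\infty$. For each $n$ choose a constant $\e_n>0$ so small that $a\ge b-\e_n$ also fails, at some time $t_n'<T$, and that $\e_n\le L_n^{-2}(T-t_n')^{\alpha-1}$. There is a first contact point between $a$ and $b-\e_n$, at a time $\bar t_n\in(t_5,t_n']$. Let $\rho_n$ be the value of $v$ there. Since $|\Theta'|/\Theta\le\alpha/(T-t)$, Lemma~\ref{lem.key} shows that $\rho_n^2\ge\kappa(T-\bar t_n)/\alpha$.

By Corollary~\ref{cor.rate}, the rescalings $u_n$ at the contact points are then uniformly bounded on $[-\tau,0]\times\real^2$. A subsequence converges to a bounded log-concave solution $u_\infty$, which inherits \eqref{nd} where $s<1-q/2$. In the rescaled variables put
$$
\mu_n:=L_n^{-2},\qquad B_n:=b_n-\e_n,\qquad D_n:=\frac{a_n-B_n}{\mu_n}\ge0 .
$$
Then $D_n(0,0)=0$ and $a_\infty(0,0)=0$. On compact subsets of $\{u_\infty>0\}$ we have $B_n\le C/L_n$ and, by \eqref{Lb}, $\cL_n(-B_n)\ge-C\mu_n$. Near critical points of $u_\infty$ we also have $B_n\ge c/L_n$, by \eqref{nd}.

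\medskip\noindent\textbf{Step 1: the limit is one-dimensional.} The function $a_\infty$ vanishes at some regular point: either the origin is regular, or Corollary~\ref{cor.S} applies. By Lemma~\ref{lem.eig}(b), there is $t'\in(-\tau,0)$ such that $a_\infty(t')$ vanishes on a component of the regular set of $u_\infty(t')$. The critical set of $u_\infty(t')$ is closed and convex, and it has empty interior because $\Delta u_\infty<0$ on it.

If this set is a line, the bounded log-concave function $u_\infty(t')$ is invariant in the direction of that line. Otherwise the regular set is connected, and $\det D^2\log u_\infty(t')\equiv0$. By Sard's theorem the range of $\nabla\log u_\infty(t')$ is then a null set. It contains the relative interior of the domain of the Legendre transform of $\log u_\infty(t')$, so this convex domain lies in a line. Hence $\partial_e\log u_\infty(t')$ is constant for some unit vector $e$, and the constant is zero by boundedness.

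In both cases, after a rotation, $u_\infty(t')$ does not depend on $x_1$. By uniqueness the same is true of $u_\infty(t)$ for $t\in[t',0]$.

\medskip\noindent\textbf{Step 2: conclusion.} The function $f(x_2):=u_\infty(0,x)$ attains its supremum. Otherwise, being log-concave, it would increase to a positive limit in one direction, with $f'\to0$. Then \eqref{nd} would give $f''\le-c$ near infinity in that direction, which is absurd.

At a maximum point $x_*$ of $u_\infty(0)$, condition (S) holds. Lemma~\ref{lem.hopf}(b) shows that $D_n\to\infty$ uniformly in a backward cylinder with vertex $(0,x_*)$. If $x=0$ is a maximum point, we may take $x_*=0$ and contradict $D_n(0,0)=0$.

If it is not, we join it by a segment of regular points to a regular point $\bar x$ of that cylinder at time $0$. Choose a thin smooth neighborhood $\Omega$ of the segment and $\delta>0$ small, so that $[-\delta,0]\times\overline\Omega$ consists of regular points and $D_n(-\delta)\to\infty$ uniformly in a ball around $\bar x$. Let $w$ solve $\cL_\infty w=0$ in $(-\delta,0]\times\Omega$, with zero lateral data and a non-zero smooth initial datum with values in $[0,1]$, supported in that ball. Then $w(0,0)>0$.

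Given $m\ge1$, for large $n$ we have $a_n\le C/L_n$ wherever $D_n\le m$. By \eqref{eig}, $\cL_nD_n\ge-C$ at those points, with $C$ independent of $m$. Comparison gives $D_n(0,0)\ge m\,w(0,0)-C$ for large $n$. For large $m$ this again contradicts $D_n(0,0)=0$.
\end{proof}

\section{Shrinking of the support}\label{sec.supp}

\begin{proof}[Proof of Theorem~\ref{th.main}]
The inner inclusions are contained in Corollary~\ref{cor.rate}. Fix $t$ close to $T$ and define, for $0<\rho\le\rho_0:=\|v(t)\|_\infty$,
$$
\Lambda(\rho):=\begin{cases}|\log\rho|&\text{if } N\ge3,\\ 1+\log(\rho_0/\rho)&\text{if } N\le2.\end{cases}
$$
Recall that $\rho_0$ is comparable with $\sqrt{T-t}$. There is $s_0>0$, independent of $t$, such that
\begin{equation}\label{alt}
-D^2\log u\ge\frac{c}{v^2\Lambda(v)}\,I\quad\text{wherever } s\le s_0 .
\end{equation}
For $N\ge2$ this follows from Theorem~\ref{th.pinch} and \eqref{nd}. For $N=1$ it follows from \eqref{nd} alone, since
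$$
-u\,\partial_x^2\log u\ge-\partial_x^2u=-\partial_tu-G\ge(c_1-s^\theta)u^\theta .
$$

Let $e$ be a unit vector, and let $z_e$ be the supremum of $(x-x_m(t))\cdot e$ over $\cP(t)$. For $z\in[0,z_e)$ put
$$
f(z):=\max\big\{\log u(t,x):(x-x_m(t))\cdot e=z\big\}.
$$
This function is concave and non-increasing, and it tends to $-\infty$ as $z\to z_e$. By Proposition~\ref{prop.strict} and the implicit function theorem, the maximum is attained at a point $x(z)$ which is a $C^1$ function of $z$; for $N=1$ this is obvious. At $x(z)$ we have $v=e^{f/\omega}$, $\nabla\log u=f'e$, and $s=(v|f'|)^{2-q}$. Moreover $f''=D^2\log u\,(x',x')$, with $|x'|\ge x'\cdot e=1$.

Let $\rho_k:=2^{-k}\rho_0$, and let $[z_k,z_{k+1}]$ be the interval on which $e^{f/\omega}$ decreases from $\rho_k$ to $\rho_{k+1}$, with $z_0=0$. By \eqref{alt}, at each of its points either $|f'|\ge c/\rho_k$ or $-f''\ge c/(\rho_k^2\Lambda(\rho_k))$. Since $|f'|$ is non-decreasing,
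$$
|f'(z)|\ge c\,\min\Big\{\frac{1}{\rho_k},\ \frac{z-z_k}{\rho_k^2\Lambda(\rho_k)}\Big\},\qquad z\in[z_k,z_{k+1}].
$$
The function $f$ drops by $\omega\log2$ on this interval, so that $z_{k+1}-z_k\le C\rho_k\sqrt{\Lambda(\rho_k)}$. Summing over $k$ gives $z_e\le C\rho_0\sqrt{\Lambda(\rho_0)}$ for every $e$. Hence $\cP(t)\subset B(x_m(t),C\varrho(t))$, where
$$
\varrho(t):=\begin{cases}\sqrt{(T-t)|\log(T-t)|}&\text{if } N\ge3,\\ \sqrt{T-t}&\text{if } N\le2.\end{cases}
$$

Finally, $\|u(t)\|_\infty\le C\varrho(t)^\omega$. For a larger constant $C$ and every unit vector $e$, the function $u(t)$ thus lies below the stationary solution
$$
x\mapsto c_*\big(C\varrho(t)-(x-x_m(t))\cdot e\big)_+^\omega .
$$
By comparison, $\cP(t')\subset B(x_m(t),C\varrho(t))$ for all $t'\in[t,T)$. In particular $|x_m(t')-x_m(t)|\le C\varrho(t)$. Therefore $x_m(t)$ converges to a point $x_e$ as $t\to T$, and $\cP(t)\subset B(x_e,2C\varrho(t))$. This proves the theorem.
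\end{proof}

The upper bound in \eqref{L1} now follows from Corollary~\ref{cor.rate} and the outer inclusion. The lower bound holds because $v\ge c\sqrt{T-t}$ on a ball of radius $c\sqrt{T-t}$.

\end{document}
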